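\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[Regular triangulations of the cube]
{The Number of Regular Triangulations\\ of the Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\bin}{\operatorname{bin}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}

\begin{document}

\begin{abstract}
We show that the number $R_n$ of regular triangulations of the
$n$-cube satisfies
\[
R_n^{1/2^n}=\frac{n!}{2^n}\,e^{O(\log^3 n)}.
\]
The same formula holds for the number of monomials of the
$2\times\cdots\times2$ hyperdeterminant, and for the number of vertices
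of its Newton polytope.

For every fixed $d$, we also show that the numbers of regular
unimodular triangulations and of all regular subdivisions of
$(\Delta^d)^n$ both have logarithm $(d+1)^n(dn\log n+O(n))$.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{secondary polytope} of Gelfand, Kapranov and
Zelevinsky~\cite{GKZ} has one vertex for each regular triangulation of
a polytope $P$. The coordinates of that vertex record the volumes of
the stars of the vertices of $P$. If $P$ is a lattice polytope, they are
non-negative integers with a known sum, so counting integer vectors
with that sum bounds the number of regular triangulations.

This bound ignores nearly all the geometry. It counts every lattice
point of a simplex that contains the secondary polytope, whereas only
the vertices of the secondary polytope are wanted. We show that, for
the cube $I^n=[0,1]^n$, it nevertheless gives the correct growth.
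Triangulations and subdivisions are not allowed to add vertices,
and logarithms are natural.

\begin{theoremintro}\label{thm:main}
Let $R_n$ be the number of regular triangulations of $I^n$.
\begin{enumerate}
\item (Theorem~\ref{thm:cube}) There is a constant $C$ such that, for
all large $n$,
\[
e^{-C\log^3 n}\,\frac{n!}{2^n}\ \le\ R_n^{1/2^n}\ \le\
2e(n+1)\,\frac{n!}{2^n}.
\]
\item In particular,
$\log R_n=2^n\left(n\log n-(1+\log 2)\,n+O(\log^3n)\right)$.
\end{enumerate}
\end{theoremintro}

The upper bound is the immediate consequence of~\cite{GKZ} just
described. Our contribution is the lower bound.

The exact value of $R_n$ is known only for $n\le4$, the last case by a
large computation of Huggins, Sturmfels, Yu and Yuster~\cite{HSYY}; see
Table~\ref{table:small}. To our knowledge, even the order of magnitude of
$\log R_n$ was open. The usual general constructions of regular
triangulations, pulling and pushing the vertices in some
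order~\cite[Section 4.3]{DRS}, cannot reach it. With $N=2^n$ vertices they
produce at most $2^NN!$ triangulations, a number whose logarithm is only
$O(n2^n)$.

\begin{table}[htb]
\begin{tabular}{|c|r|r|r|}
\hline
$n$ & $R_n$ & monomials of $\Det_n$ & extreme monomials\\
\hline
2 & 2 & 2 & 2\\
3 & 74 & 12 & 6\\
4 & 87959448 & 2894276 & 25448\\
\hline
\end{tabular}
\medskip
\caption{The known values~\cite{HSYY}}
\label{table:small}
\end{table}

Regular triangulations of the cube occur in several guises. They are
the types of generic multilinear tropical hypersurfaces. In mathematical
biology they are the generic \emph{shapes of fitness landscapes} on $n$
loci with two alleles each~\cite{BPS}. Since the cube has only $2^nn!$
symmetries, part (2) of Theorem~\ref{thm:main} also holds for the count up
to symmetry.

The motivation in~\cite{HSYY} was algebraic. The \emph{hyperdeterminant}
$\Det_n$ of format $2\times\cdots\times2$ is the discriminant of a
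multilinear form in $n$ pairs of variables~\cite[Chapter 14]{GKZ}. Its
\emph{extreme monomials}, that is, the vertices of its Newton polytope,
correspond to equivalence classes of regular triangulations of $I^n$.
The table shows far fewer classes than triangulations. On the scale of
Theorem~\ref{thm:main} the difference disappears:

\begin{theoremintro}[Theorem~\ref{thm:det}]\label{thm:introdet}
The number of monomials of $\Det_n$ and the number of its extreme
monomials both satisfy the bounds given for $R_n$ in
Theorem~\ref{thm:main}.
\end{theoremintro}

One may also restrict to regular \emph{unimodular} triangulations,
which correspond to the square-free initial ideals of the Segre
variety~\cite[Chapter 8]{Sturmfels}, or allow all regular subdivisions.
Here we obtain only the leading term, but we obtain it for the powers of
any simplex:

\begin{theoremintro}[Theorem~\ref{thm:powers}]\label{thm:intropowers}
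For every fixed $d\ge1$, the number of regular unimodular triangulations
of $(\Delta^d)^n$ and the number of its regular subdivisions both have
logarithm $(d+1)^n(dn\log n+O(n))$.
\end{theoremintro}

All our lower bounds come from perturbing one subdivision that has many
circuits among its cells. Two ingredients of this method are borrowed.
Refining a subdivision with many non-simplicial cells is a familiar source
of triangulations, used for example by Nevo, Santos and Wilson~\cite{NSW}.
Varying one height at a time was used by Padrol, Philippe and
Santos~\cite{PPS} to produce many regular triangulations in fixed
dimension, and a similar count goes back to work on threshold
functions~\cite{YI}. What is specific to this paper is a subdivision in
which \emph{every} maximal chain, in almost every face of a parallel class,
is part of a circuit of its own, together with an order on the
vertices that shares these circuits almost evenly among them.

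Section~\ref{sec:prelim} contains the upper bounds and the perturbation
argument. Section~\ref{sec:powers} applies them in the easier setting of
Theorem~\ref{thm:intropowers}. The subdivision needed for the cube is built in
Section~\ref{sec:construction}, and its refinements are counted in
Section~\ref{sec:count}. Section~\ref{sec:det} proves
Theorem~\ref{thm:introdet}.

\section{Regular subdivisions and circuits}\label{sec:prelim}

This section is a mixture of standard facts and short consequences
of them. A general reference is~\cite{DRS}.

\subsection{The secondary polytope}
Let $P\subset\R^D$ be a $D$-dimensional lattice polytope with vertex set
$A$. Let $N=|A|$ and let $V$ be the normalized volume of $P$. A \emph{cell} of
a height function $h\in\R^A$ is a non-empty set of the form
\[
\{x\in A : h(x)=\ell(x)\},
\]
where $\ell$ is an affine function with $\ell\le h$ on $A$. We call $\ell$ a
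\emph{witness} for the cell. Cells may have any dimension. Together they
form the \emph{regular subdivision} induced by $h$, which is a
\emph{triangulation} if every cell is affinely independent.

The \emph{GKZ vector} of a triangulation assigns to $x\in A$ the total
normalized volume of the $D$-simplices that have $x$ as a vertex. Its entries are
non-negative integers with sum $M=(D+1)V$. The secondary polytope
$\Sigma(P)$ is the convex hull of the GKZ vectors.

\begin{theorem}[{\cite[Chapter 7]{GKZ}, \cite[Chapter 5]{DRS}}]
\label{thm:gkz}
Matching the subdivision induced by $h$ with the face of $\Sigma(P)$ that
minimizes $\langle h,\cdot\rangle$ is a bijection between regular
subdivisions and non-empty faces. Triangulations correspond to vertices,
and refinement corresponds to inclusion.
\end{theorem}

In particular, generic heights induce triangulations, and all heights close
enough to a given $h$ induce refinements of the subdivision of $h$.

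\begin{proposition}\label{prop:upper}
The polytope $P$ has at most $\binom{M+N}{N}$ regular triangulations and at most
$(e(M+1))^N$ regular subdivisions.
\end{proposition}

\begin{proof}
There are $\binom{M+N}{N}$ non-negative integer vectors in $\R^A$ with sum at
most $M$, which gives the first bound.

A face $F$ of $\Sigma(P)$ has dimension less than $N$. So we can choose $N$
of its vertices, repetitions allowed, that span it affinely. Their sum is an
integer point in the relative interior of the dilation $NF$, and this point
determines $F$. Hence there are at most $\binom{NM+N}{N}\le(e(M+1))^N$ faces.
\end{proof}

\subsection{Cells that are circuits}
A \emph{circuit} is a minimal affinely dependent subset $Z$ of $A$. Its affine
dependence $\lambda_Z\in\R^A$ is unique up to scaling and has support $Z$. We fix
a scaling and write $Z^+$ and $Z^-$ for the positive and negative parts of the
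support.

\begin{lemma}\label{lem:circuit}
Suppose that the circuit $Z$ is a cell of $h_0$. Then
$\langle\lambda_Z,h_0\rangle=0$, and the following holds for all $h$ in a
neighborhood of $h_0$.
\begin{enumerate}
\item If $\langle\lambda_Z,h\rangle=0$, then $Z$ is a cell of $h$.
\item The set $Z^-$ is a cell of $h$ if and only if $\langle\lambda_Z,h\rangle>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_0$ be a witness for $Z$. Since $h_0$ agrees with $\ell_0$ on $Z$,
we have $\langle\lambda_Z,h_0\rangle=0$. Write $h=h_0+g$ and put
$t=\langle\lambda_Z,g\rangle/\sum_{x\in Z^+}\lambda_Z(x)$. The function
$g-t\mathbf 1_{Z^+}$ is orthogonal to $\lambda_Z$, so it agrees on $Z$ with an
affine function $\ell_g$. We can choose $\ell_g$ to depend linearly on $g$.

Now $h-\ell_0-\ell_g$ equals $t\mathbf 1_{Z^+}$ on $Z$, and it is positive on
$A\setminus Z$ when $g$ is small. Thus $\ell_0+\ell_g$ is a witness for $Z$ if
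$t=0$, and for $Z^-$ if $t>0$. Conversely, if $\ell$ is a witness for $Z^-$, then
$\langle\lambda_Z,h\rangle=\sum_{x\in Z^+}\lambda_Z(x)(h-\ell)(x)>0$.
\end{proof}

For a family $\cZ$ of circuits, let $\rho(\cZ)$ be the number of regions into
which the hyperplanes $\lambda_Z^\perp$, $Z\in\cZ$, cut $\R^A$.

\begin{proposition}\label{prop:lower}
Let $\cZ$ be a family of circuits, all of them cells of $h_0$.
\begin{enumerate}
\item The heights in any neighborhood of $h_0$ induce at least $\rho(\cZ)$
different triangulations.
\item Fix a linear order on $A$, and let $\nu(x)$ be the number of circuits in $\cZ$
whose last element is $x$. Then $\rho(\cZ)\ge\prod_{x\in A}(1+\nu(x))$.
\end{enumerate}
\end{proposition}

\begin{proof}
All the hyperplanes contain $h_0$, so every region contains generic heights
arbitrarily close to $h_0$. By Lemma~\ref{lem:circuit}(2), the triangulation
induced by such a height determines the region. This proves (1).

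For (2), list $A$ in order as $x_1,\dots,x_N$. The circuits of $\cZ$ contained in
$\{x_1,\dots,x_i\}$ define an arrangement in $\R^i$. Those whose last element is
$x_i$ give $\nu(x_i)$ different hyperplanes, which are the graphs of different
linear functions on $\R^{i-1}$. Every region of the previous arrangement contains
a point where these functions take distinct values. The line over that point
meets $1+\nu(x_i)$ regions. The claim follows by induction on $i$.
\end{proof}

\subsection{Chains}
We identify subsets of $[m]=\{1,\dots,m\}$ with their indicator vectors, the
vertices of $I^m$, and we put
\[
f(S)=-(1+2+\cdots+|S|).
\]
A permutation $\pi=(\pi_1,\dots,\pi_m)$ of $[m]$ defines the maximal chain
$S_i=\{\pi_1,\dots,\pi_i\}$, $0\le i\le m$, and the linear function
$\ell_\pi(x)=-\sum_i i\,x_{\pi_i}$.

\begin{lemma}\label{lem:chains}
The chain of $\pi$ is a cell of $f$ with witness $\ell_\pi$. Every non-empty
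chain of subsets is a cell of $f$.
\end{lemma}

\begin{proof}
The positions in $\pi$ of the elements of $S$ add up to at least $1+\cdots+|S|$,
with equality exactly when $S$ is an initial segment of $\pi$. This is the first
claim. A maximal chain is affinely independent. So, given a subchain, there is an
affine function that is $0$ on it and $1$ on the rest of the maximal chain.
Subtracting a small multiple of it from $\ell_\pi$ gives a witness for the subchain.
\end{proof}

\section{Powers of a simplex}\label{sec:powers}

The vertices of a product of two simplices correspond to the edges of a complete
bipartite graph. We use two classical facts~\cite[Section 6.2]{DRS}: the circuits
are the cycles of this graph, and all triangulations of a product of two
unimodular simplices are unimodular. We cut $(\Delta^d)^n$ into such products and
make long cycles appear as cells.

\begin{theorem}\label{thm:powers}
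Fix $d\ge1$. The polytope $(\Delta^d)^n$ has at most
$\exp\big((d+1)^n(dn\log n+O(n))\big)$ regular subdivisions and at least
$\exp\big((d+1)^n(dn\log n-O(n))\big)$ regular unimodular triangulations.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}, with $N=(d+1)^n$ and $M\le(dn+1)!$.

For the lower bound, let $X$ and $Y$ be posets consisting of $\lceil n/2\rceil$ and
$\lfloor n/2\rfloor$ disjoint chains of $d$ elements. Put $m=|Y|$, so that
$m\le|X|\le m+d$. The vertices of $(\Delta^d)^n$ are the pairs $(S,T)$ of order
ideals of $X$ and of $Y$.

The maximal chains of ideals of a poset form a unimodular triangulation of the
convex hull of its ideals~\cite{Stanley}. By Lemma~\ref{lem:chains}, this
triangulation is induced by $f$. Hence the maximal cells of $f(S)+f(T)$ are products
of two unimodular simplices, and all triangulations induced by nearby heights are
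unimodular.

Let $W$ be the set of integers within $n^{2/3}$ of $m/2$, and let
$O=\{o_1,\dots,o_p\}$ be its complement in $\{0,\dots,m\}$. Call $(S,T)$
\emph{central} if $|S|$ and $|T|$ both lie in $W$. By Chebyshev's inequality, all
but a fraction $O(n^{-1/3})$ of the vertices are central. Consider the bipartite
graph with edge set
\begin{align*}
\Gamma={}&\{(o_l,o_l):1\le l\le p\}\ \cup\ \{(o_l,o_{l+1}):1\le l<p\}\\
&\cup\ (\{o_p\}\times W)\ \cup\ (W\times W)\ \cup\ (W\times\{o_1\}).
\end{align*}
For $i,j\in W$, the subgraph induced on $O\cup\{i\}$ and $O\cup\{j\}$ is a single
cycle, of length $2p+2$. Let $\gamma(S,T)$ be $0$ if $(|S|,|T|)\in\Gamma$ and $1$
otherwise, and set
\[
h_0(S,T)=f(S)+f(T)+\varepsilon\gamma(S,T).
\]
We take $\varepsilon>0$ so small that all triangulations induced near $h_0$ are
unimodular.

Let $(S,T)$ be central. Choose a chain of ideals of $X$ that consists of $S$ and
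one ideal of each size in $O$, and a chain of the same kind through $T$. Let $Z$ be
the set of pairs in the product of the two chains on which $\gamma$ vanishes. It
is a cycle in a product of two simplices, hence a circuit. It is a cell of $h_0$,
with the sum of witnesses for the two chains as a witness. Its only central
vertex is $(S,T)$, and it determines both chains.

The number of maximal chains of ideals through $S$ is at least
\[
|S|!\,(|X|-|S|)!\,/\,d!^{\,n}\ \ge\ |X|!\,e^{-O(n)}.
\]
At most $(|W|+1)!\,d!=e^{o(n)}$ of them agree in all the sizes in $O$. The same
holds for $T$. So $(S,T)$ lies in at least $\exp(dn\log n-O(n))$ of our circuits.
Order the vertices so that the central ones come last, and apply
Proposition~\ref{prop:lower}.
\end{proof}

For $d=1$ this argument gives $(n!/4^n)\,e^{-o(n)}$ choices per vertex. It loses a
factor of about $2^n$ against the upper bound, because its circuits record an order on
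$X$ and an order on $Y$ but not how the two are shuffled. The circuits of the next
section record the whole order.

\section{A subdivision of $I^n$ with many circuits}\label{sec:construction}

Let $a=(1,2,\dots,m)$. For a permutation $\pi$ with chain $S_0,\dots,S_m$, put
$\pi_0=\pi_{m+1}=0$. Then
\begin{equation}\label{eq:a}
a=\sum_{i=0}^m(\pi_i-\pi_{i+1})\,S_i .
\end{equation}
The coefficients are all non-zero and they add up to zero. We will produce $a$ as a
combination of a few special vertices of a slightly larger cube. Equation~\eqref{eq:a}
then gives a circuit that contains the entire chain.

\subsection{A Cayley embedding of segments}
Let $r\ge2$ and let $u_0,\dots,u_r,v_1,\dots,v_r$ be the standard basis of
$\R^{2r+1}$. With the convention $v_0=0$, define the $0/1$ vectors
\[
p_j=u_j+v_j,\qquad q_j=u_j+\sum_{i>j}v_i\qquad(0\le j\le r).
\]
They form the Cayley embedding~\cite{HRS} of $r+1$ segments of $\R^r$. Put $c_0=1$
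and $c_j=2^{j-1}$ for $1\le j\le r$.

\begin{lemma}\label{lem:cayley}
Up to scaling, the only linear dependence among the vectors $p_j$ and $q_j$ is
$\sum_jc_j(p_j-q_j)=0$. Consequently, a system
\[
\langle\xi',p_j\rangle=b_j,\qquad\langle\xi',q_j\rangle=b'_j\qquad(0\le j\le r)
\]
has a solution $\xi'\in\R^{2r+1}$ if and only if $\sum_jc_j(b_j-b'_j)=0$.
\end{lemma}

\begin{proof}
In $\sum_j(\alpha_jp_j+\beta_jq_j)=0$, the coordinate $u_j$ says that
$\beta_j=-\alpha_j$. The coordinate $v_i$ then says that
$\alpha_i=\alpha_0+\cdots+\alpha_{i-1}$. The solutions are the multiples of $(c,-c)$.
\end{proof}

\subsection{Layers and special vertices}
From now on $n$ is large and
\[
r=\lceil\log_2(n+1)\rceil,\qquad s=5r+1,\qquad k=2rs,\qquad m=n-k.
\]
Thus $k=O(\log^2n)$. We write vertices of $I^n=I^m\times I^k$ as pairs $(S,y)$, and
call $y\in\{0,1\}^k$ the \emph{layer} of the vertex. The number of ones in $y$ is
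denoted $|y|$.

Split the last $k$ coordinates into $s$ \emph{groups} of size $2r$. A layer is
\emph{good} if it has a zero in every group. The fraction of layers that are not good
is at most $s2^{-2r}\le s/n^2$. For $t\in\R^s$, let $\hat t\in\R^k$ be the vector that
equals $t_i$ throughout the $i$th group. We abbreviate $(S,\hat t\,)$ as $[S;t]$, and we
split $\R^s=\R^{2r+1}\times\R^{3r}$.

For $1\le j\le r$, let $B_j$ be the set of numbers in $[m]$ whose binary expansion
contains $2^{j-1}$. Since $m<2^r$,
\begin{equation}\label{eq:binary}
\sum_{j=1}^rc_jB_j=a.
\end{equation}
For an integer $0\le\tau<2^{3r}$, let $\bin(\tau)\in\{0,1\}^{3r}$ be its vector of binary
digits. Let $z_1\in\R^{3r}$ be the all-ones vector and let $z_2=\cdots=z_r=0$. The
\emph{special vertices} of $I^n$ are
\begin{align*}
P_0^\tau&=[\emptyset;\,p_0,\bin(\tau)],&Q_0^\tau&=[\emptyset;\,q_0,\bin(\tau)]&&(0\le\tau<2^{3r}),\\
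P_j&=[B_j;\,p_j,z_j],&Q_j&=[\emptyset;\,q_j,z_j]&&(1\le j\le r).
\end{align*}
They are pairwise distinct. None of them lies in a good layer, because the vectors $p_j$
and $q_j$ are non-zero.

For a permutation $\pi$ of $[m]$, put
\[
\tau(\pi)=\sum_ii\,\pi_i=-\ell_\pi(a).
\]
This is an integer between $0$ and $m^3<2^{3r}$. For each good layer $y$, define
\[
Z(y,\pi)=\{(S_0,y),\dots,(S_m,y)\}\ \cup\
\{P_0^{\tau(\pi)},Q_0^{\tau(\pi)},P_1,Q_1,\dots,P_r,Q_r\}.
\]
The pair $(y,\pi)$ can be read off from the vertices of $Z(y,\pi)$ that lie in good layers.

\begin{lemma}\label{lem:Z}
Each $Z(y,\pi)$ is a circuit, and it is contained in no proper face of $I^n$.
\end{lemma}

\begin{proof}
Write $P_0,Q_0$ for $P_0^{\tau(\pi)},Q_0^{\tau(\pi)}$. Consider an affine dependence with
coefficients $\mu_i$ on $(S_i,y)$, $\alpha_j$ on $P_j$ and $\beta_j$ on $Q_j$. In the last
$k$ coordinates it reads
\[
\Big(\sum_i\mu_i\Big)y+\hat\eta=0,
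\]
where $\eta\in\R^s$ is the contribution of the special vertices. Since $y$ has a zero in
every group, $\eta=0$. By Lemma~\ref{lem:cayley}, $\alpha_j=-\beta_j=\theta c_j$ for some
$\theta$. It follows that $\sum_i\mu_i=0$ and, by~\eqref{eq:binary}, that
$\sum_i\mu_iS_i=-\theta a$. The chain is affinely independent, so~\eqref{eq:a} forces
$\mu_i=-\theta(\pi_i-\pi_{i+1})$.

Conversely, these coefficients do form an affine dependence, because $P_j$ and $Q_j$ agree
on the last $3r$ groups. For $\theta\ne0$ none of them vanishes. Hence $Z(y,\pi)$ is a circuit.

Finally, every coordinate takes both values on $Z(y,\pi)$. For the first $m$ coordinates,
use $S_0=\emptyset$ and $S_m=[m]$. For the group of $u_j$, compare $P_j$ with any other
$P_i$. For the group of $v_j$, compare $P_j$ with $Q_j$. For the last $3r$ groups, compare
$P_1$ with $P_2$.
\end{proof}

\subsection{The heights}

\begin{theorem}\label{thm:heights}
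There is a height function $h_0$ on the vertices of $I^n$ of which all the circuits
$Z(y,\pi)$ are cells.
\end{theorem}

\begin{proof}
Put $\delta(P_0^\tau)=-\tau$, and let $\delta$ vanish on the other special vertices. For a
constant $K$ to be chosen below, define
\begin{align*}
h_0(x)&=\delta(x)-K|t|&&\text{if $x=[S;t]$ is special,}\\
h_0(x)&=f(S)&&\text{if $x=(S,z)$ is not special.}
\end{align*}
Fix a good layer $y$ and a permutation $\pi$, and write $\tau=\tau(\pi)$. Given
$\xi\in\R^s$, define the \emph{slack} of a special vertex $x=[S;t]$ to be
\begin{equation}\label{eq:slack}
\delta(x)-\ell_\pi(S)+|y|-\langle\xi,t\rangle .
\end{equation}
We first find $\xi=(\xi',\xi'')\in\R^{2r+1}\times\R^{3r}$ for which the slack is zero at the
special vertices in $Z(y,\pi)$ and positive at all other special vertices.

Let $L=2^{3r}$. Let $\xi''$ equal $L$ where $\bin(\tau)$ has a one, and $-L$ where it has a
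zero. The vanishing of the slack at $P_0^\tau,Q_0^\tau,P_1,Q_1,\dots,P_r,Q_r$ is then a
system for $\xi'$ as in Lemma~\ref{lem:cayley}. The terms that involve $|y|$ and $\xi''$ are
the same for both members of each pair. Therefore $b_0-b'_0=-\tau$ and
$b_j-b'_j=-\ell_\pi(B_j)$ for $j\ge1$. By~\eqref{eq:binary},
\[
\sum_{j=0}^rc_j(b_j-b'_j)=-\tau-\ell_\pi(a)=0,
\]
so a solution $\xi'$ exists. If $\tau'\ne\tau$, then
$\langle\xi'',\bin(\tau)-\bin(\tau')\rangle\ge L$. Hence the slack is at least $L$ at
$Q_0^{\tau'}$, and at least $L+\tau-\tau'>0$ at $P_0^{\tau'}$, as required.

The vector $\xi$ does not depend on $K$. We choose one for each of the finitely many pairs
$(y,\pi)$, and then take $K$ larger than all coordinates of all of them.

Return to the fixed pair $(y,\pi)$. There is a vector $w\in\R^k$ that equals $1$ where $y$ has
a one, is negative where $y$ has a zero, and has sum $\xi_i-K$ over the $i$th group for
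every $i$. Indeed, $\xi_i-K<0$, and $y$ has a zero in every group. We claim that
\[
\ell(S,z)=\ell_\pi(S)+\langle w,z-y\rangle
\]
is a witness for $Z(y,\pi)$.

At a vertex $(S,z)$ that is not special,
\[
(h_0-\ell)(S,z)=\big(f(S)-\ell_\pi(S)\big)+\langle w,y-z\rangle .
\]
Both terms are non-negative. By Lemma~\ref{lem:chains} the first vanishes exactly when $S$ is
in the chain of $\pi$. By the signs of $w$ the second vanishes exactly when $z=y$.

At a special vertex $[S;t]$ we have $\langle w,\hat t\,\rangle=\langle\xi,t\rangle-K|t|$ and
$\langle w,y\rangle=|y|$. So $h_0-\ell$ equals the slack~\eqref{eq:slack}. This proves the claim.
\end{proof}

\section{Regular triangulations of $I^n$}\label{sec:count}

\subsection{Sharing the chains among the vertices}
To make good use of Proposition~\ref{prop:lower}(2) we need an order on the subsets of $[m]$ in
which almost every subset is the last member of roughly its fair share, $m!/2^m$, of the
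maximal chains. An order that extends inclusion would give all the chains to $[m]$. We use
instead a statistic that behaves like a random walk along a chain.

\begin{lemma}\label{lem:order}
There is a constant $C_0$ with the following property. For all large $m$, the subsets of
$[m]$ can be linearly ordered so that, except for a fraction at most $6/m^2$ of them, each is
the last member of at least $m^{-C_0}m!/2^m$ maximal chains.
\end{lemma}

\begin{proof}
Split $[m]$ into parts $X$ and $Y$ whose sizes differ by at most one. Put
$g(S)=|S\cap X|-|S\cap Y|$ and $t=\lceil\sqrt{m\log m}\,\rceil+1$. Call $S$ \emph{central} if
$|S|$ is within $t$ of $m/2$. List the non-central sets first, and then the central sets by
increasing $g$, breaking ties arbitrarily.

Call a central set $S$ \emph{balanced} if each of $S\cap X$, $S\cap Y$, $X\setminus S$ and
$Y\setminus S$ has at least $m/4-t$ elements. For a uniformly random $S$, Hoeffding's
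inequality shows that each of $|S|$, $|S\cap X|$ and $|S\cap Y|$ is within $t-1$ of its mean
with probability at least $1-2/m^2$. So all but a fraction $6/m^2$ of the sets are balanced.

Let $S$ be balanced. We build chains from $S$ down to $\emptyset$ as follows. First remove an
element of $X$. Then remove $2t$ more elements, following a word with $t$ letters $X$ and $t$
letters $Y$ in which no prefix has more $Y$'s than $X$'s. Remove the remaining elements in any
order. The first $2t+1$ sets obtained have smaller $g$ than $S$, and the later ones are not
central. Thus all of them precede $S$ in our order.

The number of admissible words is the Catalan number
$\frac1{t+1}\binom{2t}{t}\ge\frac{4^t}{(t+1)(2t+1)}$. In each of the first $2t+1$ steps there
are at least $m/4-2t$ elements to choose from. Also,
$(|S|-2t-1)!\ge|S|!/(m/2+t)^{2t+1}$. We therefore obtain at least $\kappa\,|S|!$ chains, where
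\[
\kappa=\frac{4^t}{(t+1)(2t+1)}\left(\frac{m/4-2t}{m/2+t}\right)^{2t+1}
=\frac{e^{-O(t^2/m)}}{2(t+1)(2t+1)}=m^{-O(1)}.
\]
Adding elements instead of removing them, with the roles of $X$ and $Y$ exchanged, gives at
least $\kappa\,(m-|S|)!$ chains from $S$ up to $[m]$ whose other members all precede $S$.
Hence $S$ is the last member of at least
$\kappa^2\,|S|!\,(m-|S|)!\ge\kappa^2\,m!/2^m$ maximal chains.
\end{proof}

\subsection{The asymptotic count}
Let $\cZ_n$ be the family of all the circuits $Z(y,\pi)$.

\begin{theorem}\label{thm:cube}
There is a constant $C$ such that, for all large $n$,
\[
\left(e^{-C\log^3n}\,\frac{n!}{2^n}\right)^{2^n}\le\rho(\cZ_n)\le R_n\le
\binom{(n+1)!+2^n}{2^n}\le\left(\frac{2e\,(n+1)!}{2^n}\right)^{2^n}.
\]
\end{theorem}

\begin{proof}
The third inequality is Proposition~\ref{prop:upper}, with $N=2^n$ and $M=(n+1)!$. The fourth
follows from $\binom{M+N}{N}\le(e(M+N)/N)^N$ and $N\le M$. The second follows from
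Lemma~\ref{lem:Z}, Theorem~\ref{thm:heights} and Proposition~\ref{prop:lower}(1).

For the first, order the vertices of $I^n$ as follows. Begin with the layers that are not good;
they contain all the special vertices. Continue with the good layers, one after another, each
ordered as in Lemma~\ref{lem:order}. The last element of $Z(y,\pi)$ is then $(S,y)$, where $S$
is the last member of the chain of $\pi$. So at least
\[
2^n\left(1-\frac{s}{n^2}\right)\left(1-\frac6{m^2}\right)
=2^n\left(1-O\Big(\frac{\log n}{n^2}\Big)\right)
\]
vertices $x$ have $\nu(x)\ge m^{-C_0}m!/2^m$. Since $m!\ge n!/n^k$ and $k=O(\log^2n)$, each of
them satisfies
\[
\log\nu(x)\ge\log(n!/2^n)-O(\log^3n).
\]
As $\log(n!/2^n)\le n\log n$, the omitted vertices affect only the error term, and
Proposition~\ref{prop:lower}(2) gives
$\log\rho(\cZ_n)\ge2^n\big(\log(n!/2^n)-O(\log^3n)\big)$.
\end{proof}

This is part (1) of Theorem~\ref{thm:main}. Part (2) follows by Stirling's formula.

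\begin{question}
Is $R_n^{1/2^n}$ within a polynomial factor of $n!/2^n$? The only larger loss in our proof
comes from the $k$ coordinates that the chains do not use.
\end{question}

\begin{question}
Let $U_n$ be the number of regular unimodular triangulations of $I^n$. The proof of
Theorem~\ref{thm:powers} and the upper bound above place $U_n^{1/2^n}$ between $n!/4^n$ and
$n!/2^n$, up to factors $e^{o(n)}$. What is the correct base?
\end{question}

\section{Hyperdeterminants}\label{sec:det}

The variables of $\Det_n$ are indexed by the vertex set $A$ of $I^n$. Let $\cN\subset\R^A$ be
its Newton polytope. We need the following special case of the factorization of the principal
$A$-determinant; see also~\cite{HSYY}.

\begin{theorem}[{\cite[Chapter 10, Theorems 1.2 and 1.4]{GKZ}}]\label{thm:factor}
The secondary polytope of the cube is the Minkowski sum
\[
\Sigma(I^n)=\cN+\sum_F\cN_F .
\]
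Here $F$ runs over the non-empty proper faces of $I^n$, and $\cN_F$ is the Newton polytope of the
discriminant of $F$, a polynomial that involves only the variables indexed by vertices of $F$.
\end{theorem}

The circuits in $\cZ_n$ lie in no proper face, so the summands $\cN_F$ cannot account for them.

\begin{theorem}\label{thm:det}
For large $n$, the polynomial $\Det_n$ has at least $\rho(\cZ_n)$ extreme monomials and at most
$\binom{(n+1)!+2^n}{2^n}$ monomials.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:factor}, $\Det_n$ has degree at most $(n+1)!$. Since it has $2^n$
variables, the upper bound follows.

Let $h_0$ be as in Theorem~\ref{thm:heights}, and let $\cU$ be an open ball around $h_0$ on
which Lemma~\ref{lem:circuit} holds for every $Z\in\cZ_n$. We claim that no
$h\in\cU\cap\lambda_Z^\perp$ has a unique minimizer on $\cN$. Having several minimizers is a
closed condition, so it is enough to check this on a dense subset of $\cU\cap\lambda_Z^\perp$.

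Every edge direction of $\cN_F$ is supported on the vertices of $F$. By Lemma~\ref{lem:Z}, it
is not parallel to $\lambda_Z$. Hence the heights in $\cU\cap\lambda_Z^\perp$ that are orthogonal
to none of these edges form a dense subset. Such a height $h$ has a unique minimizer on every
$\cN_F$. On the other hand, $Z$ is a cell of $h$ by Lemma~\ref{lem:circuit}(1). So $h$ does not
induce a triangulation, and it has several minimizers on $\Sigma(I^n)$. By
Theorem~\ref{thm:factor} it has several minimizers on $\cN$, as claimed.

Now fix a vertex of $\cN$. The heights in $\cU$ that have it as their unique minimizer form a
convex set. By the claim this set avoids all the hyperplanes $\lambda_Z^\perp$, so it meets at
most one region of their arrangement. Conversely, every region meets $\cU$ in a non-empty open
set, which contains a height with a unique minimizer on $\cN$. Thus $\cN$ has at least
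$\rho(\cZ_n)$ vertices.
\end{proof}

Together with Theorem~\ref{thm:cube}, this proves Theorem~\ref{thm:introdet}.

\end{document}
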